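# One-loop multi-collinear gluon splitting amplitudes in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-loop amplitudes for the time-like splitting of a gluon into any number of collinear gluons, for all helicities and with full colour and $N_f$ dependence, through $\mathcal O(\epsilon^0)$. Each is a two-fold integral of four-dimensional cuts plus explicit terms. The rational terms missed by these cuts are supplied by a single local expression in tree-level currents, which has the same form for every multiplicity and helicity. We perform the integrals for all MHV and helicity-flip configurations, and compare with the known triple collinear amplitudes.

## 1 Introduction

Subtraction schemes for QCD cross sections are built from the soft and collinear limits of amplitudes. Each new perturbative order needs these limits with one more loop or one more unresolved parton.

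At one loop the double collinear limit has long been known [1]. After partial results [2], Badger, Buciuni and Peraro obtained the gluon-initiated triple collinear amplitudes [3]. Czakon and Sapeta then computed all triple collinear channels to higher orders in $\epsilon$ [4]. The double collinear limit is now known at three loops [5], and there are maximal-weight results for the triple collinear limit at two loops [6]. For four or more collinear partons the published QCD results are, to our knowledge, at tree level [7, 8]. The one-loop $1\to4$ amplitudes are needed at N$^4$LO.

In this article we compute $g\to m$ gluons at one loop for every $m$ and all helicities.

Several earlier results are close to ours. Kosower related loop splitting amplitudes to $D$-dimensional cuts [9]. The cut-containing parts of the one-loop MHV amplitudes are known at all multiplicities [10, 11], as are the finite amplitudes [12]. The MHV rational terms were obtained by on-shell recursion, assuming a fall-off at large complex shifts [13]. Collinear limits of those amplitudes would give another route to our section 4.3, but not to general helicities.

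Chakrabarti, Qiu and Thorn regulated light-cone Yang-Mills theory with a transverse cutoff and local counterterms [14]. Brandhuber, Spence, Travaglini and Zoubos proposed that such counterterms generate the rational terms, and tested this on all-plus amplitudes [15]. We use their idea, together with the evaluation of cut integrals by residues [16]. The new step is to centre the regulator on the polygon of collinear momenta. The unknown contributions of the external legs then become scaleless, and the local term can be derived from dimensional regularisation for all helicities.

Sections 2 and 3 fix the notation and kinematics. Section 4 states the results, section 5 derives them, and section 6 contains checks.

## 2 Notation

Let $p_1,\dots,p_m$ be generic outgoing gluon momenta with $m\ge2$. Put $P=\sum_a p_a$, $s=P^2$ and $s_{ab}=2p_a\cdot p_b>0$. Primitive amplitudes factorise as

$$
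A^{(1)}_n\to\sum_{\lambda=\pm}\Big[{\rm Sp}^{(1)}(-P^{-\lambda};1,\dots,m)\,A^{(0)}(P^\lambda,\dots)+{\rm Sp}^{(0)}(-P^{-\lambda};1,\dots,m)\,A^{(1)}(P^\lambda,\dots)\Big].
$$

We strip off the couplings and $c_\Gamma$, set $\mu_R=1$, do not renormalise, and drop terms of $\mathcal O(\epsilon)$. Negative arguments of powers and logarithms carry $-i0$.

The gluon and fermion loops are decomposed as in [3]:

$$
{\rm Sp}^{[g]}={\rm Sp}^{[\mathcal N=4]}+4\,{\rm Sp}^{[\mathcal N=1]}+(1-\epsilon\delta_R)\,{\rm Sp}^{[\mathcal N=0]},\qquad
{\rm Sp}^{[f]}={\rm Sp}^{[\mathcal N=1]}+{\rm Sp}^{[\mathcal N=0]} .
$$

Here $\mathcal N=0$ is a complex scalar, $\mathcal N=1$ is *minus* a chiral multiplet, and $\delta_R=0$ in the FDH scheme.

## 3 A light-front parametrisation of the multi-collinear limit

Write a vector as $(y,k,\bar k,e)$, with square $ye-k\bar k$. Choose

$$
p_a=z_a(1,u_a,\bar u_a,u_a\bar u_a),\qquad \sum_a z_a=1,\qquad \sum_a z_au_a=0 .
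$$

With $u_{ab}=u_a-u_b$ we have $\langle ab\rangle=\sqrt{z_az_b}\,u_{ab}$ and $s_{ab}=z_az_b|u_{ab}|^2$.

The region momenta are $x_j=p_1+\dots+p_j=(y_j,k_j,\bar k_j,e_j)$ for $j=0,\dots,m$, and $x_{ij}=x_j-x_i$. They are the vertices of a polygon whose edge $a$ is $p_a$. Since $0=y_0<\dots<y_m=1$, the polygon has exactly one point $x(y)$ for each $y\in[0,1]$. Call its transverse component $c(y)$. For a loop momentum $\ell=(y,k,\bar k,e)$ we set

$$
q=k-c(y),\qquad \Delta_j=-(\ell-x_j)^2 .
$$

A *chord* is a pair $(i,j)$ with $j-i\ge2$. For $y_i<y<y_j$ define

$$
Z=y_j-y_i,\quad \alpha=\frac{y-y_i}{Z},\quad d=(1-\alpha)k_i+\alpha k_j-c(y),\quad F=-\alpha(1-\alpha)x_{ij}^2 .
$$

The propagator $\Delta_j$ vanishes at $e=\mathcal E_j=e_j+(k-k_j)(\bar k-\bar k_j)/(y-y_j)$. The light-front energy denominator of the chord is

$$
D_{ij}=(q-d)(\bar q-\bar d)+F=\alpha(1-\alpha)Z\,(\mathcal E_i-\mathcal E_j). \tag{1}
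$$

On the polygon, away from its vertices, this is negative:

$$
D^0_{ij}=|d|^2+F=-(1-\alpha)\,(x(y)-x_i)^2-\alpha\,(x_j-x(y))^2<0 . \tag{2}
$$

For the edge containing $y$, the analogous denominator is $q\bar q$.

### 3.1 Tree-level currents and cuts

We collect the tree-level currents in a matrix $X^\mu$ with diagonal entries $x_j^\mu$. For $i\ne j$, the entry $X^\mu_{ij}$ is the colour-ordered light-cone-gauge current of the legs met in going cyclically from region $i$ to region $j$. The parent is the leg between regions $m$ and $0$. In a matrix product the intermediate index runs cyclically from $i$ to $j$.

Write $X=(Y,K,\bar K,E)$, where $Y$ is diagonal by the gauge condition. The Yang-Mills equations are

$$
\begin{aligned}
[Y,[Y,E]]&=[K,[Y,\bar K]]+[\bar K,[Y,K]],\\
[Y,[E,K]]+[E,[Y,K]]&=[K,[\bar K,K]],\qquad\text{and }K\leftrightarrow\bar K .
\end{aligned}\tag{3}
$$

The first fixes the off-diagonal part of $E$. The others are the Berends-Giele recursion [17] for entries with two or more legs. The starting values are:

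- $(K,\bar K)_{a-1,a}=(1,0)$ for $a^+$, and $(0,1)$ for $a^-$;
- $(K,\bar K)_{m0}=(-2/s,0)$ for $-P^+$, and $(0,-2/s)$ for $-P^-$.

Then ${\rm Sp}^{(0)}(-P^+)=\bar K_{0m}$ and ${\rm Sp}^{(0)}(-P^-)=K_{0m}$. The singular entries $(a,a-1)$ are never needed.

A splitting amplitude is the light-cone-gauge current of the parent [2, 4]. Its scalar loop correction is therefore the scalar determinant in the background $X$:

$$
{\rm Sp}^{[\mathcal N=0]}=\sum_{N\ge2}\ \sum_{j_1<\dots<j_N}\int\frac{d^D\ell}{i\pi^{D/2}}\,
\frac{\mathcal V_{j_1j_2}\mathcal V_{j_2j_3}\cdots\mathcal V_{j_Nj_1}}{\prod_l(\Delta_{j_l}+\mu^2-i0)}, \tag{4}
$$

$$
\mathcal V_{ij}=\big[(\ell-X)^2\big]_{ij}=k\bar K_{ij}+\bar kK_{ij}-yE_{ij}+\tfrac12\big(\{Y,E\}-\{K,\bar K\}\big)_{ij}.
$$

Here $\mu$ is the $(-2\epsilon)$-dimensional part of the loop momentum, and the scaleless bubbles on external legs are omitted. The factor $-2/s$ gives the standard normalisation, in which a self-energy insertion has the pole $-1/(3\epsilon)$.

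Let $C^{[\mathcal N]}_{ij}$ be the coefficient of $1/(\Delta_i\Delta_j)$ on the four-dimensional cut $\Delta_i=\Delta_j=0$, normalised as in (4). It is a sum over states of a product of two trees. One is the on-shell amplitude of the legs $i+1,\dots,j$ and the two cut lines. The other is the splitting amplitude with those legs replaced by the cut lines. Both are available for all helicities [8, 17].

### 3.2 Example: the MHV configurations

The MHV tree splitting amplitudes are

$$
{\rm Sp}^{(0)}(-P^-;1^+,\dots,m^+)=\frac1{\prod_a z_a\prod_{a<m}u_{a,a+1}},
$$

and $z_r^2$ times this for $(-P^+;1^+,\dots,r^-,\dots,m^+)$.

On a chord put $U=(k_j-k_i)/Z$. The cut lines have transverse velocities

$$
v=U+(1-\alpha)w,\qquad v'=U-\alpha w,\qquad\text{where}\quad w=\frac{q-d}{\alpha(1-\alpha)Z}.
$$

With $u_0=u_{m+1}=\infty$, define

$$
g_i(v)=\frac1{v-u_i}-\frac1{v-u_{i+1}},\qquad M_{ij}=-w^2g_i(v)\,g_j(v').
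$$

Multiplying two MHV trees gives $C^{[\mathcal N=4]}_{ij}=M_{ij}\,{\rm Sp}^{(0)}$, as in [10, 11]. The other two cuts vanish unless the chord contains a negative-helicity daughter. For $i<r\le j$ and $\mathcal N=1,0$ they are

$$
C^{[\mathcal N]}_{ij}=h_{\mathcal N}\Big(\frac{v-u_r}{w}\Big)M_{ij}\,{\rm Sp}^{(0)},\qquad
h_1(\zeta)=-\zeta(1-\zeta),\quad h_0(\zeta)=2\zeta^2(1-\zeta)^2. \tag{5}
$$

### 3.3 One-loop basis functions

For $b\ge a+2$ let $S_{tt'}=(tp_a+p_{a+1}+\dots+p_{b-1}+t'p_b)^2$ and $\eta=s_{ab}/(S_{00}S_{11}-S_{10}S_{01})$. The finite box function is

$$
B_{ab}=\int_0^1\!\!\int_0^1\frac{s_{ab}\,dt\,dt'}{S_{tt'}}
={\rm Re}\big[{\rm Li}_2(1-\eta S_{10})+{\rm Li}_2(1-\eta S_{01})-{\rm Li}_2(1-\eta S_{00})-{\rm Li}_2(1-\eta S_{11})\big].
$$

All infrared poles will be contained in

$$
\begin{aligned}
V={}&-\frac1{\epsilon^2}\sum_{a=1}^{m-1}(-s_{a,a+1})^{-\epsilon}+\frac{\log(z_1z_m)}{\epsilon}-\sum_{a+2\le b}B_{ab}\\
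&+\int_{z_1}^1\frac{dy}{y}\log\big(-x(y)^2\big)+\int_0^{1-z_m}\frac{dy}{1-y}\log\big(-(P-x(y))^2\big).
\end{aligned}\tag{6}
$$

The arguments of the last two logarithms are linear in $y$ on each edge, so these integrals are dilogarithms.

Finally, let $Z(t)$ and $S(t)$ be linear functions with endpoint values $Z_0,Z_1$ and $S_0,S_1$. With $Z_*=(Z_0S_1-Z_1S_0)/(S_1-S_0)$,

$$
I_n=\int_{t=0}^1Z^n\,d\log\frac SZ=Z_*^n\log\frac{S_1}{S_0}+\sum_{l=1}^{n-1}Z_*^{\,n-l}\,\frac{Z_1^l-Z_0^l}{l}. \tag{7}
$$

When $S_0=0$ we define $I_n$ by replacing $\log S_0$ with $\log s$.

## 4 $g\to g\cdots g$ splitting amplitudes

### 4.1 Colour structure

The colour decomposition is that of an $(m+1)$-gluon amplitude [10]. The coefficient of ${\rm tr}(a_P,a_1,\dots,a_m)$ is $N_c\,{\rm Sp}^{[g]}-N_f\,{\rm Sp}^{[f]}$, and the double-trace coefficients are the usual sums of permutations of ${\rm Sp}^{[g]}$. The three components $\mathcal N=4,1,0$ thus determine the full-colour result.

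### 4.2 Results for arbitrary helicities

For a set of cuts $C=\{C_{ij}\}$ define

$$
\mathcal I[C]=\int_0^1dy\sum_{\substack{\text{chords}\\ y_i<y<y_j}}\frac1Z\int_0^1\frac{d\xi}{\xi}\,(q\bar q)^{-\epsilon}\,C_{ij}\,\bigg|_{\;\bar q=(1-\xi)\bar d,\ \ q=d+F/(\xi\bar d)} . \tag{8}
$$

The $\xi$ integral is defined by continuation in $\epsilon$. Its endpoint poles are integrated with

$$
\int_0^1 d\xi\,(q\bar q)^{-\epsilon}\Big\{\frac1\xi,\ \frac1{\xi^{p+1}},\ \frac1{1-\xi}\Big\}
=\Big\{\frac1\epsilon-\log F,\ \ \frac1p\Big(\frac{|d|^2}{-F}\Big)^p,\ \ -\frac1\epsilon+\log D^0_{ij}\Big\},\qquad p\ge1. \tag{9}
$$

These follow from $q\bar q=(1-\xi)(|d|^2+F/\xi)$. What remains is the integral of a rational function of $\xi$.

Next take a graph in (4) with $N\le4$ and Feynman parameters $\alpha_1,\dots,\alpha_N$. Set $y=\sum_l\alpha_ly_{j_l}$ and $\kappa=\sum_l\alpha_lk_{j_l}-c(y)$, and expand the numerator as $\sum n_{ab}\,q^a\bar q^{\,b}$. The local term is

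$$
\mathcal L=\sum_{N=2}^4\ \sum_{j_1<\dots<j_N}\int d^N\alpha\;\delta\Big(1-\sum_l\alpha_l\Big)L_N, \tag{10}
$$

$$
\begin{aligned}
L_2&=\kappa n_{10}+\bar\kappa n_{01}+(2|\kappa|^2-F)\,n_{11}+\tfrac32\big(\kappa^2n_{20}+\bar\kappa^2n_{02}\big),\\
L_3&=n_{11}+3\kappa n_{21}+3\bar\kappa n_{12},\qquad\qquad L_4=3n_{22}.
\end{aligned}
$$

For $N=2$ the sum is over chords. The integrands are piecewise polynomial, so $\mathcal L$ is a rational function, at most quartic in the currents.

**Main result.** For every $m\ge2$ and all helicities,

$$
\boxed{\begin{aligned}
{\rm Sp}^{[\mathcal N=4]}&=V\,{\rm Sp}^{(0)}+\mathcal I\big[C^{[\mathcal N=4]}-M\,{\rm Sp}^{(0)}\big],\\
{\rm Sp}^{[\mathcal N=1]}&=\mathcal I\big[C^{[\mathcal N=1]}\big],\\
{\rm Sp}^{[\mathcal N=0]}&=\mathcal I\big[C^{[\mathcal N=0]}\big]+\mathcal L .
\end{aligned}} \tag{11}
$$

Only massless four-dimensional trees enter, and no integral reduction is needed.

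### 4.3 Results in closed form

In all the configurations below ${\rm Sp}^{[\mathcal N=4]}=V\,{\rm Sp}^{(0)}$. Their conjugates follow by parity.

**All daughters positive.** Here ${\rm Sp}^{[\mathcal N=1]}=0$ and ${\rm Sp}^{[\mathcal N=0]}=\mathcal L$ for either parent helicity. For the helicity flip the tree vanishes and $\bar K$ is diagonal. Only $N=2$ contributes, with numerator $(\bar q-\bar d)^2K_{ij}K_{ji}$, and so

$$
{\rm Sp}^{[\mathcal N=0]}(-P^+;1^+,\dots,m^+)=-\frac12\sum_{\text{chords}}K_{ij}K_{ji}\int_0^1d\alpha\;\bar d^{\,2}. \tag{12}
$$

**One negative daughter.** For $(-P^+;1^+,\dots,r^-,\dots,m^+)$ with any $r$, and for $\mathcal N=1,0$,

$$
\frac{{\rm Sp}^{[\mathcal N]}}{{\rm Sp}^{(0)}}=-\sum_{a<r<b}h_{\mathcal N}(\zeta_{ab})\,B_{ab}+\sum_{a\ne r}\sum_bT^{\mathcal N}_{ab}
+\delta_{\mathcal N0}\Big(R+\frac{\mathcal L}{{\rm Sp}^{(0)}}\Big). \tag{13}
$$

Here $\zeta_{ab}=u_{ar}/u_{ab}$, with $\zeta_{a0}=\zeta_{a,m+1}=0$. In the second sum, $b$ is either $r$ or a daughter on the other side of $r$ from $a$.

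To define $T_{ab}$, let $b'$ be the neighbour of $b$ further from $a$. Let $J$ be the set of legs from $b$ to $a$, including $b$ but not $a$. Let $Z(t)$ and $S(t)$ be the $y$ component and the square of $tp_a+\sum_{l\in J}p_l$. Put $\omega=\sum_{l\in J}z_lu_{al}$ and $\zeta=u_{ar}Z(t)/\omega$. Then

$$
T^{\mathcal N}_{ab}=\int_{t=0}^1\big[\Phi_{\mathcal N}(\zeta,\zeta_{ab})-\Phi_{\mathcal N}(\zeta,\zeta_{ab'})\big]\,d\log\frac SZ,
$$

$$
\Phi_1(\zeta,\sigma)=\sigma\zeta,\qquad
\Phi_0(\zeta,\sigma)=2\sigma(1-\sigma)^2\zeta-\sigma(2-\sigma)\zeta^2+\tfrac23\sigma\zeta^3 .
$$

The integral is done by the replacement $\zeta^n\to(u_{ar}/\omega)^nI_n$.

For the remaining rational term put $\phi_i(v)=(v-u_r)^2g_i(v)$ and $\chi=Z\bar d/x_{ij}^2$. With the $\phi$'s and their derivatives evaluated at $U$,

$$
R=\sum_{\substack{\text{chords}\\ i<r\le j}}\int_0^1d\alpha\,\Big\{2\chi\big[(1-\alpha)\phi_i'\phi_j-\alpha\,\phi_i\phi_j'\big]-\chi^2\phi_i\phi_j\Big\}.
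$$

## 5 Derivation

### 5.1 Passing to four dimensions

The numerators in (4) depend on neither $e$ nor $\mu$. At generic $y$, integrate the sum of graphs over $de/(2\pi i)$ by residues, and call the result $\Omega(q,\bar q,\mu^2)$. It vanishes unless $0<y<1$, and

$$
{\rm Sp}^{[\mathcal N=0]}=\int_0^1dy\int\frac{d^2q}{\pi}\int_0^\infty\frac{d\mu^2\,(\mu^2)^{-1-\epsilon}}{\Gamma(-\epsilon)}\;\Omega .
$$

Poles from two propagators on the same side of $y$ cancel. Hence $\Omega$ is rational, with simple poles only at $Q\equiv q\bar q+\mu^2=0$ and at $D_{ij}+\mu^2=0$ for the chords with $y_i<y<y_j$. At $\mu=0$ the chord poles are $C_{ij}/(ZD_{ij})$. The residue at $Q=0$ is not a product of on-shell trees, because the external bubbles are omitted. We will not need it.

We compare the $\mu$ integral with $\Gamma(1+\epsilon)(q\bar q)^{-\epsilon}\,\Omega(q,\bar q,0)$, using

$$
\int_0^\infty\frac{d\mu^2\,(\mu^2)^{-1-\epsilon}}{\Gamma(-\epsilon)}\,\frac1{Q^n}=\frac{\Gamma(n+\epsilon)}{\Gamma(n)}\,(q\bar q)^{-n-\epsilon}. \tag{14}
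$$

Wherever the $q$ integral converges, the two agree up to $\mathcal O(\epsilon)$. By (2), the only possible divergence at $q=0$ is a constant times $1/Q$, and for this they agree exactly.

At large $q$, expand in $1/Q$ and average over the phase of $q$. Only the logarithmic terms $\sum_pw_p\,(q\bar q)^p/Q^{p+1}$ produce a pole $1/\epsilon$. For these, (14) gives $\Gamma(1+\epsilon)(1+\epsilon H_p+\dots)$, where $H_p$ is the harmonic number. The overall $\Gamma(1+\epsilon)$ is removed with $c_\Gamma$, so

$$
{\rm Sp}^{[\mathcal N=0]}=\int_0^1dy\,\Big[\int\frac{d^2q}{\pi}\,(q\bar q)^{-\epsilon}\,\Omega(q,\bar q,0)+\sum_pH_pw_p\Big]. \tag{15}
$$

To find $w_p$, introduce Feynman parameters before integrating over $e$. A graph contributes to $\Omega$ the term

$$
(N-2)!\int d^N\alpha\;\delta\Big(1-\sum_l\alpha_l\Big)\,\delta\Big(y-\sum_l\alpha_ly_{j_l}\Big)\,
\frac{\sum n_{ab}\,q^a\bar q^{\,b}}{\big(Q-q\bar\kappa-\bar q\kappa+|\kappa|^2+F_\alpha\big)^{N-1}},
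$$

where $F_\alpha=-\sum_{l<l'}\alpha_l\alpha_{l'}x^2_{j_lj_{l'}}$. The numerator has degree at most $N$, so logarithmic terms need $N\le4$. The integrands of $w_1$ and $w_2$ are:

| $N$ | $w_1$ | $w_2$ |
|---|---|---|
| 2 | $\kappa n_{10}+\bar\kappa n_{01}-(\kappa\bar\kappa+F)n_{11}$ | $\kappa^2n_{20}+\bar\kappa^2n_{02}+2\kappa\bar\kappa\,n_{11}$ |
| 3 | $n_{11}$ | $2\kappa n_{21}+2\bar\kappa n_{12}$ |
| 4 | $0$ | $2n_{22}$ |

With $H_0=0$, $H_1=1$ and $H_2=3/2$, the last term of (15) is $\mathcal L$.

It remains to check that the $y$ integral cannot enhance the neglected $\mathcal O(\epsilon)$ terms. Since $F_\alpha$ has a fixed sign, a non-integrable singularity in $y$ can come only from a soft point $\ell=x_j$. There the two adjacent single-gluon vertices vanish by transversality, so no such singularity occurs.

For $\mathcal N=1$ we use the second-order form of the fermion loop [18]. The graphs are those of (4) with at least two insertions of the field strength $\sigma^{\mu\nu}F_{\mu\nu}$, which is independent of $\ell$. The only ultraviolet divergence is a bubble with constant numerator, so $w_p=0$ for $p>0$. At a soft point the field-strength terms sum to a tree that violates fermion chirality, and so vanish. Thus (15) holds for $\mathcal N=1$ without the local term.

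### 5.2 Reduction to the cuts

We now evaluate the $q$ integral in (15), using only the pole structure of $\Omega$. Put $q=\rho e^{i\theta}$ and $\bar q=\rho e^{-i\theta}$. By (2), each $D_{ij}$ is a quadratic in $\rho$ with one positive and one negative zero. It increases through the positive zero, so the $-i0$ moves that zero into the upper half-plane. We can therefore rotate to $\rho=-i\tau$:

$$
\int\frac{d^2q}{\pi}(q\bar q)^{-\epsilon}\,\Omega=-\int_0^\infty d\tau^2\,(-\tau^2)^{-\epsilon}\oint_{|q|=\tau}\frac{dq}{2\pi i\,q}\,\Omega\big(q,-\tau^2/q,0\big). \tag{16}
$$

Expand the circle to infinity. After the substitution $\bar q=-\tau^2/q$, the edge denominator is the constant $-\tau^2$, and

$$
D_{ij}=D^0_{ij}-\tau^2-\bar d\,q+\tau^2d/q .
$$

The residue at $q=\infty$ is thus a Laurent polynomial in $\tau^2$. Its integral is scaleless and vanishes. This is why the unknown residue on the edge is not needed.

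The zeros of $D_{ij}$ are $q=\beta d$, where

$$
|d|^2\beta^2+(\tau^2-D^0_{ij})\,\beta-\tau^2=0 .
$$

Their moduli multiply to $\tau^2$, and the two values of $\beta$ have negative sum. Exactly one zero therefore lies outside the circle, the one with $\beta<0$. As $\tau$ goes from $0$ to $\infty$, it traces $q=d+F/(\xi\bar d)$, $\bar q=(1-\xi)\bar d$, with $\xi$ going from $1$ to $0$. For generic momenta, zeros of different chords collide only at isolated values of $y$.

The residue contributes $\int d\tau^2\,(q\bar q)^{-\epsilon}C_{ij}/(Zq\,\partial_qD_{ij})$ to (16). Along the zero,

$$
\frac{d\tau^2}{q\,\partial_qD_{ij}}=\frac{dq}{q-d}=-\frac{d\xi}{\xi}.
$$

Summing over chords gives (8). This proves the last two lines of (11).

### 5.3 The $\mathcal N=4$ component

We use two published results. First, the ratio of the one-loop to the tree $n$-point MHV amplitude is [10, 19]

$$
\mathcal M_n=-\frac1{\epsilon^2}\sum_a(-s_{a,a+1})^{-\epsilon}-\sum_{\{a,b\}\text{ non-adjacent}}B_{ab}.
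$$

Second, for any helicities, $A^{(1)}_n-\mathcal M_nA_n^{(0)}$ is the convergent integral of a four-dimensional integrand. This integrand has the physical cuts and is dual conformally invariant once the MHV tree factor is removed [20].

Consider $\mathcal M_n-\mathcal M_{n-m+1}$ in the collinear limit. The boxes with two hard legs cancel. So do those joining a collinear leg to a hard leg other than $n$ or $m+1$, after summing over the collinear leg. For the neighbour $n$, put $\hat s=2p_n\cdot P$. Then

$$
\sum_{a=2}^mB_{na}\to\int_{z_1}^1\frac{dy}{y}\log\frac{y\hat s}{x(y)^2}.
$$

Subtracting this from the change $-\epsilon^{-2}(z_1^{-\epsilon}-1)(-\hat s)^{-\epsilon}$ in the pole terms leaves $\epsilon^{-1}\log z_1$ and the first integral in (6). The neighbour $m+1$ gives the mirror image. Hence $\mathcal M_n-\mathcal M_{n-m+1}\to V$.

Now take $n=m+3$, with hard helicities that select one parent helicity. Since $A_4^{(1)}=\mathcal M_4A_4^{(0)}$,

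$$
A^{(1)}_n-\mathcal M_nA^{(0)}_n\to\big({\rm Sp}^{[\mathcal N=4]}-V\,{\rm Sp}^{(0)}\big)A_4^{(0)} .
$$

This limit is reached by a dual conformal transformation, as is familiar from [21]. A boost and a dilatation hold $x_0,\dots,x_m$ fixed and send the two other dual points to infinity. Their propagators become proportional to $y$ and $1-y$. No non-adjacent points become null separated, so the limiting integral still converges.

The limiting integrand has cuts $C^{[\mathcal N=4]}_{ij}-M_{ij}{\rm Sp}^{(0)}$. Its dual conformal weight is four and two of its propagators are independent of $e$, so it falls as $e^{-2}$. The $e$ integral therefore gives a function with the pole structure used in section 5.2. Inserting $(q\bar q)^{-\epsilon}$ into a convergent integral changes nothing as $\epsilon\to0$. This proves the first line of (11).

### 5.4 Integration of the MHV cuts

On the contour of (8), $w=w_0/\xi$ with $w_0=-1/\chi$. The cut (5) has the partial fraction expansion

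$$
\frac{C_{ij}}{{\rm Sp}^{(0)}}=C_\infty+\sum_{w_*}\frac{\nu\,w_*}{w-w_*}+\frac{\gamma_1}{w}+\frac{\gamma_2}{w^2}.
$$

The poles $w_*$ are at $v=u_i,u_{i+1}$ and $v'=u_j,u_{j+1}$, except that $h$ cancels those at $u_r$. The $\xi$ integral is

$$
C_\infty\Big(\frac1\epsilon-\log F\Big)-\sum_{w_*}\nu\log\Big(1-\frac{w_*}{w_0}\Big)+\frac{\gamma_1}{w_0}+\frac{\gamma_2}{2w_0^2}. \tag{17}
$$

The $\gamma$'s occur only for $\mathcal N=0$, where

$$
\gamma_2=-2\phi_i\phi_j,\qquad \gamma_1=-2\big[(1-\alpha)\phi_i'\phi_j-\alpha\phi_i\phi_j'\big].
$$

They give $R$. The constant $C_\infty$ vanishes except on the chord $(0,m)$, where it equals $-h(\alpha)/(\alpha(1-\alpha))$.

**Logarithms.** Take $a<r\le b$; the case $a>r$ is its reflection. The pole $v=u_a$ occurs in the chords $(a-1,b)$ and $(a,b)$, at the same $k$ and $v'$. At that point $\mathcal E_{a-1}=\mathcal E_a$. The residues obey $\nu\,d\alpha=\mp dG$ for the two chords respectively, where

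$$
G(v')=\int_\infty^{v'}dv''\;h\Big(\frac{u_{ar}}{u_a-v''}\Big)\,g_b(v'')
$$

is taken along the ray pointing away from $u_a$. By (1), $1-w_*/w_0=Z(\mathcal E_j-\mathcal E_i)/x_{ij}^2$, evaluated at $w=w_*$ and $\bar q=0$.

For $y>y_a$ the two arguments have the constant positive ratio $(Z_1/S_1)/(Z_0/S_0)$. For $y$ on edge $a$ only the chord $(a-1,b)$ contributes. Its argument is $(S/Z)/(S_1/Z_1)$, with $t=(y_a-y)/z_a$. Adding the two ranges and integrating by parts gives

$$
\int_{t=0}^1G\;d\log\frac SZ .
$$

In the variable $\zeta=u_{ar}/(u_a-v')$,

$$
\begin{aligned}
G&=\int_0^\zeta d\zeta'\,h(\zeta')\Big[\frac1{\zeta'-\zeta_{ab}}-\frac1{\zeta'-\zeta_{ab'}}\Big]\\
&=\Phi(\zeta,\zeta_{ab})-\Phi(\zeta,\zeta_{ab'})+h(\zeta_{ab})\Lambda_{ab}-h(\zeta_{ab'})\Lambda_{ab'},
\end{aligned}
$$

where $\Lambda_{ab}=\log[(v'-u_b)/(v'-u_a)]$. The polynomial part gives $T_{ab}$.

**Boxes.** For $a<r<b$, four terms carry the coefficient $h(\zeta_{ab})=h(\zeta_{ba})$. Together they integrate $\Lambda_{ab}\,d\log(S/Z)$ around the boundary of the $(t,t')$ square of section 3.3. Here $Z$, $S$ and $v'$ refer to the momentum $tp_a+\dots+t'p_b$.

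The factor $Z(v'-u_b)$ depends only on $t$, and $Z(v'-u_a)$ only on $t'$. So $\Lambda=\Lambda_{ab}$ extends smoothly over the square, with

$$
\partial_t\Lambda=\frac{z_au_{ab}}{Z(v'-u_b)},\qquad \partial_{t'}\Lambda=\frac{z_bu_{ab}}{Z(v'-u_a)}.
$$

Also $\partial_t(S/Z)=z_a|v'-u_a|^2$, and similarly for $t'$. Stokes' theorem gives

$$
\int dt\,dt'\,\Big(\partial_{t'}\Lambda\;\partial_t\log\frac SZ-\partial_t\Lambda\;\partial_{t'}\log\frac SZ\Big)=-B_{ab}.
$$

**The case $S_0=0$.** For $a=r\pm1$ and $b=r$, the second chord of the pair is the edge $r$, which is absent from (8). When $y=y_{r-1}+\alpha'z_r$ lies on this edge, the pole of the first chord is at $\xi=1$. By (2), $D^0=-\alpha'(1-\alpha')z_rS_1/Z_1$. Equation (9) then gives

$$
\nu\log\frac{S_1z_r}{Z_1s}+\nu\Big(-\frac1\epsilon+\log\big(-\alpha'(1-\alpha')s\big)\Big).
$$

The first term is the generic expression with $\log S_0\to\log s$. This replacement cancels between the two sides of the box with $a=r-1$ and $b=r+1$.

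For the second term, consider (5) on the edge $r$ itself. It vanishes at $w=\infty$ and equals $-h(\alpha')/(\alpha'(1-\alpha'))$ at $w=0$. Its residues are opposite to those of the two neighbouring chords, so

$$
\sum_{a=r\pm1}\nu\,d\alpha=-\frac{h(\alpha')}{\alpha'(1-\alpha')}\,d\alpha' .
$$

The second term therefore cancels the $C_\infty$ term of (17) exactly. This completes the proof of (13).

## 6 Cross checks

The following checks were done by hand.

For $m=2$, equations (10) and (12) give

$$
{\rm Sp}^{[\mathcal N=0]}(-P^-;1^+,2^+)=\frac{z_1z_2}{3}\,{\rm Sp}^{(0)},\qquad
{\rm Sp}^{[\mathcal N=0]}(-P^+;1^+,2^+)=\frac{\bar u_{12}}{3u_{12}^2}.
$$

For $(-P^+;1^+,2^-)$ the three scalar terms in (13) cancel:

$$
\frac{z_1}{3z_2^2}-\frac{z_1^2(1+z_2+z_2^2)}{3z_2^2}-\frac{z_1z_2}{3}=0 .
$$

These results, and $V$ at $m=2$, agree with [1].

For $m=3$, equation (12) gives

$$
{\rm Sp}^{[\mathcal N=0]}(-P^+;1^+,2^+,3^+)=\frac1{3u_{12}u_{23}}\Big[\frac{\bar u_{12}}{z_3u_{12}}+\frac{\bar u_{23}}{z_1u_{23}}-\frac{\bar u_1\bar u_3}{z_2s}\Big],
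$$

which is the expression in [3]. The $\mathcal N=1$ amplitudes from (13) with $r=2$ and $r=3$ also agree analytically with [3].

We compared the other scalar amplitudes of section 4.3 at one point, treating $u$ and $\bar u$ as independent: $z_a=\frac13$, $u=(2,-3,1)$ and $\bar u=(3,-4,1)$. Our formulae and those of [3] both give:

| Helicities | ${\rm Sp}^{[\mathcal N=0]}/{\rm Sp}^{(0)}$ |
|---|---|
| $(-P^-;+++)$ | $\frac{4471}{20520}$ |
| $(-P^+;++-)$ | $\frac{91394}{130055}-\frac{43120}{151959}\log\frac{s_{23}}s$ |
| $(-P^+;+-+)$ | $-800B_{13}-76.28\log\frac{s_{12}}s-44.45\log\frac{s_{23}}s-2.177$ |

In the second row, the rational number is the sum of $\frac{10579}{16428}$ from the $T_{ab}$, $-\frac{9485}{12996}$ from $R$, and $\frac{12811}{16245}$ from $\mathcal L$.

## 7 Conclusions

Equation (11) extends the one-loop $g\to ggg$ amplitudes of [3, 4] to any number of gluons, with all helicities and all rational terms. In particular it gives the $g\to gggg$ amplitudes needed at N$^4$LO. Twelve of their thirty-two helicity configurations are evaluated in section 4.3, and the other twenty are given by the two-fold integral (8).

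We have not reduced the non-MHV integrals to dilogarithms, nor compared them with an independent calculation. Channels with external quarks and higher orders in $\epsilon$, which [4] provides for $m=3$, remain open for $m\ge4$.

## References

1. Z. Bern, V. Del Duca, W. Kilgore, C. Schmidt, hep-ph/9903516; D. Kosower, P. Uwer, hep-ph/9903515.
2. S. Catani, D. de Florian, G. Rodrigo, hep-ph/0312067.
3. S. Badger, F. Buciuni, T. Peraro, arXiv:1507.05070.
4. M. Czakon, S. Sapeta, arXiv:2204.11801.
5. X. Guan, F. Herzog, Y. Ma, B. Mistlberger, A. Suresh, arXiv:2408.03019.
6. S. Carrôlo, D. Chicherin, J. Henn, Q. Yang, Y. Zhang, arXiv:2602.02783.
7. V. Del Duca, C. Duhr, R. Haindl, A. Lazopoulos, M. Michel, arXiv:1912.06425, arXiv:2007.05345.
8. T. Birthwright, E. W. N. Glover, V. Khoze, P. Marquard, hep-ph/0503063, hep-ph/0505219.
9. D. Kosower, hep-ph/9901201.
10. Z. Bern, L. Dixon, D. Dunbar, D. Kosower, hep-ph/9403226, hep-ph/9409265.
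11. A. Brandhuber, B. Spence, G. Travaglini, hep-th/0407214; C. Quigley, M. Rozali, hep-th/0410278; J. Bedford, A. Brandhuber, B. Spence, G. Travaglini, hep-th/0410280, hep-th/0412108.
12. Z. Bern, G. Chalmers, L. Dixon, D. Kosower, hep-ph/9312333; G. Mahlon, hep-ph/9312276.
13. D. Forde, D. Kosower, hep-ph/0509358; C. Berger, Z. Bern, L. Dixon, D. Forde, D. Kosower, hep-ph/0607014.
14. D. Chakrabarti, J. Qiu, C. Thorn, hep-th/0507280, hep-th/0602026.
15. A. Brandhuber, B. Spence, G. Travaglini, K. Zoubos, arXiv:0704.0245.
16. R. Britto, E. Buchbinder, F. Cachazo, B. Feng, hep-ph/0503132; P. Mastrolia, arXiv:0905.2909.
17. F. Berends, W. Giele, Nucl. Phys. B306 (1988) 759.
18. A. Morgan, hep-ph/9502230.
19. A. Brandhuber, P. Heslop, G. Travaglini, arXiv:0707.1153.
20. N. Arkani-Hamed, J. Bourjaily, F. Cachazo, J. Trnka, arXiv:1012.6032; J. Bourjaily, S. Caron-Huot, J. Trnka, arXiv:1303.4734.
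21. Z. Bern et al., arXiv:0803.1465; T. Goddard, P. Heslop, V. Khoze, arXiv:1205.3448.
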